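# Controlling a random population: the exact cut-off, a gap theorem, and undecidability of fast control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller applies the same action to $n$ independent copies of an $m$-state Markov decision process and wants to bring them all to a target almost surely. Deciding whether this is possible for every $n$ is known to be EXPTIME-complete. We prove that the least $n$ for which it fails is, in the worst case, $2^{2^{\Theta(m\log m)}}$. The previous bounds were $2^{2^{\Omega(m)}}$ and non-elementary. The upper bound follows from a gap theorem: approximate control of one population of doubly exponential size implies exact control of all populations. We extend decidability and the gap theorem to parity objectives. Finally, we prove that control in polynomial expected time is undecidable, as is control in polylogarithmic expected time.

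## 1. Introduction

An *instance* is a finite Markov decision process (MDP) $\mathcal M=(Q,A,\rho)$ with a source $s$ and an absorbing target $t$. Let $m=|Q|\ge2$, let $p$ be the least positive transition probability, and let $\Delta_a(q)$ be the support of $\rho(q,a)$.

Initially $n$ tokens are on $s$. At each step the controller sees all tokens and chooses one action, and the tokens move independently. Strategies may use memory and randomness. A token is *lost* if it never reaches $t$.

The size $n$ is *controllable* if some strategy almost surely loses no token. All smaller sizes are then controllable too, since the controller can simulate extra tokens. The instance is *positive* if every $n$ is controllable. Otherwise it is *negative*, and its *cut-off* is the least uncontrollable $n$. We also write:

- $\operatorname{loss}(n)$ for the minimal expected fraction of lost tokens;
- $T(n)$ for the minimal expected time until all tokens are on $t$.

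### Previous results

Bertrand, Dewaskar, Genest, Gimbert and Godbole [1] solved the adversarial version of the problem. Colcombet, Fijalkow and Ohlmann [2] proved that positivity in the stochastic version is decidable. Mascle, Shirmohammadi and Totzke [3] proved EXPTIME-hardness. The strongest known result is due to Gimbert, Mascle and Totzke [4], using [5]: **positivity is EXPTIME-complete.**

This settles the complexity class. To my knowledge, two other questions raised in [2] have remained open.

1. **How large can the cut-off be?** The lower bound is $2^{2^{\Omega(m)}}$ [1, 2], while the upper bound in [2] is non-elementary. The structural argument of [4] reasons about arbitrarily large populations, using the constants in the ideal decomposition of the winning region without bounding them.
2. **Can one also require a reasonable synchronisation time?** This is the closing question of [2].

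### New results

**Theorem 1 (gap theorem).** There is an integer $N=N(m,p)\le(2/p)^{2^{O(m\log m)}}$ such that every negative instance satisfies
$$\operatorname{loss}(n)>1/N\qquad\text{for all } n\ge N.$$
Moreover, put $\eta=1/(8N^2)$. In a negative instance with $n\ge N$ tokens, every strategy loses more than $\eta n$ tokens with probability at least $1-e^{-\eta n}$.

In particular, losing only $o(n)$ tokens with probability $e^{-o(n)}$ is possible exactly when the instance is positive.

**Theorem 2 (exact cut-off).** The largest cut-off of a negative instance with $m$ states is $2^{2^{\Theta(m\log m)}}$.

Both the upper and the lower bound improve on the known ones.

For a *parity objective*, states carry priorities in $\{0,\dots,m\}$. A token is then lost if the largest priority it sees infinitely often is odd.

**Theorem 3 (parity objectives).** For parity objectives, positivity is EXPTIME-complete. There is $N\le(2/p)^{2^{O(m^2\log m)}}$ such that negative instances satisfy $\operatorname{loss}(n)>1/N$ for all $n\ge N$.

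**Theorem 4 (time).** On positive instances with rational probabilities, no algorithm distinguishes:

- **(a)** $T(n)=n^{O(1)}$ from $T(n)\ge2^{n^{1/14}}$ for all large $n$;
- **(b)** $T(n)=O(\log^{6d}n)$ from $T(n)=\Omega(n^d)$, for any fixed integer $d\ge1$.

Hence controllability in polynomial, linear or polylogarithmic expected time is undecidable.

### Tools and credit

We use standard facts about finite MDPs and network flows, and the following two results.

A *distance automaton* is a nondeterministic finite automaton whose transitions cost $0$ or $1$. The distance of an accepted word is the least cost of an accepting run.

**Fact A** (Hashiguchi [6]; see also [7]). There is an absolute integer constant $c_0$ such that, if a $k$-state distance automaton has bounded distance on its accepted words, then this distance is at most $2^{c_0k^3}$.

**Fact B** (Condon and Lipton [8]; see [9] for a full proof). Given a probabilistic finite automaton with rational probabilities, no algorithm distinguishes these two cases:

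- **Yes:** some word is accepted with probability at least $3/4$.
- **No:** every word is accepted with probability at most $1/2$.

Encoding cuts by a distance automaton comes from [2]. Describing a population as a crowd plus small groups that do not meet, and scaling flows down to unit capacity, come from [4]. The main new ingredient for Theorem 1 is an exchangeability inequality, Lemma 6, which lets us work inside one finite Markov chain. The halving gadget of Section 4 comes from [1], and the token-isolating gadget from [2, 3]. Lemma 9 adapts the competition gadgets of Freivalds [10] and Gimbert and Oualhadj [11].

## 2. A pumping lemma

A vector $u\in\mathbb N^Q$ counts the tokens on each state, and $|u|$ is their total number. Write $u\to_a u'$ if moving each token of $u$ along $\Delta_a$ can produce $u'$. For $S\subseteq Q$ and $n\in\mathbb N\cup\{\omega\}$, the vector $nS$ equals $n$ on $S$ and $0$ elsewhere.

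Let $\mathcal C\subseteq\{0,\dots,m,\omega\}^Q\times A$. A *$\mathcal C$-path* is a sequence $u_0\to_{a_0}\cdots\to_{a_{L-1}}u_L$ such that, for each $i<L$, there is $(v_i,a_i)\in\mathcal C$ with $u_i\le v_i$. Deleting tokens from a $\mathcal C$-path gives a $\mathcal C$-path.

**Lemma 5.** There is an integer $n_0=2^{2^{O(m\log m)}}$, depending only on $m$, with the following property. Fix $\mathcal C$, nonempty sets $S,S'\subseteq Q$, and vectors $\gamma,\gamma'$ with $|\gamma|=|\gamma'|\le m^2$. Let $\mathsf R(n)$ state that there is a $\mathcal C$-path from $\gamma+nS$ in which the tokens of $\gamma$ end on $\gamma'$ and all others end in $S'$. Then $\mathsf R(n_0)$ implies $\mathsf R(n)$ for all $n$.

*Proof.* Consider the finite alphabet of tuples $(\beta,v,a,\beta')$ with $(v,a)\in\mathcal C$, $|\beta|=|\gamma|$, $\beta\le v$ and $\beta\to_a\beta'$. A *schedule* is a word $w=(\beta_i,v_i,a_i,\beta_{i+1})_{0\le i<L}$ with $\beta_0=\gamma$ and $\beta_L=\gamma'$.

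A schedule defines a network on $Q\times\{0,\dots,L\}$, with an edge $(q,i)\to(q',i+1)$ whenever $q'\in\Delta_{a_i}(q)$. For $i<L$, the vertex $(q,i)$ has capacity $v_i(q)-\beta_i(q)$. There are no other capacity constraints. Let $f(w)$ be the minimum, over $q\in S$, of the maximal flow from $(q,0)$ to $S'\times\{L\}$.

If $\mathsf R(n)$ holds, some schedule has $f(w)\ge n$. Conversely, suppose $f(w)\ge mn$. Take a flow of value $mn$ from each source, add these flows, and divide by $m$. The result is feasible and sends $n$ units from each source, so integrality gives $\mathsf R(n)$. It therefore suffices to show that $f$ is unbounded once it reaches $n_0$.

Build a distance automaton with states $(\beta,R)$, where $|\beta|=|\gamma|$ and $R\subseteq Q$.

- The initial states are $(\gamma,\{q\})$ for $q\in S$.
- The final states are $(\gamma',R)$ with $R\cap S'=\emptyset$.
- Reading $(\beta,v,a,\beta')$ in $(\beta,R)$, it chooses $Z\subseteq R$ on which $v$ is finite and moves to $(\beta',\Delta_a(R\setminus Z))$. The cost is $0$ if $v=\beta$ on $Z$, and $1$ otherwise.

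The automaton accepts only schedules. Its accepting runs describe finite-capacity vertex cuts, with $R$ recording the vertices still reachable from the chosen source. Each layer of such a cut has capacity at most $m^2$. By max-flow min-cut, a schedule $w$ is accepted exactly when $f(w)<\infty$, and its distance $d(w)$ then satisfies
$$d(w)\le f(w)\le m^2d(w).$$

There are at most $k=(2m^2+2)^m$ states. Put $n_0=m^22^{c_0k^3}+1$. If $f(w)\ge n_0$, then either $f(w)=\infty$ or $d(w)>2^{c_0k^3}$. In the second case $d$ is unbounded by Fact A, and hence so is $f$. ∎

## 3. The gap theorem

Define
$$P=(m^2+2)^m,\qquad \kappa=4m^4p^{-2m^2},\qquad K=32m^4\kappa,$$
$$H=\lceil2n_0K^{P+1}\rceil,\qquad N=H^{2P+1}.$$
Then $N\le(2/p)^{2^{O(m\log m)}}$. Fix $n\ge N$ and assume $\operatorname{loss}(n)\le1/N$. We show that the instance is positive.

The counting vectors of size $n$ form a finite MDP, which is the quotient of the $n$-token system by permutations of tokens. Maximising the expected number of arrivals on $t$ is a total-reward problem on this quotient. So there is an optimal strategy $\sigma$ that is deterministic and depends only on the current counting vector.

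Let $(C_i)_{i\ge0}$ be the Markov chain that $\sigma$ induces on labelled configurations $c\in Q^n$. Its transition law is invariant under permuting tokens. Write $\Pr_c$ and $\mathbb E_c$ for the chain started at $c$.

### 3.1. A token meets few others before joining a crowd

A token is *$h$-crowded* if its state holds at least $h$ tokens. In any configuration, fewer than $mh$ tokens are not $h$-crowded. For distinct tokens $x,y$, define
$$\ell(c,x)=\Pr\nolimits_c(x\text{ never reaches }t),$$
$$\mu_h(c,x,y)=\Pr\nolimits_c\big(\exists i:\ C_i(x)=C_i(y),\text{ and }x\text{ is }h\text{-crowded in none of }C_0,\dots,C_i\big).$$

Symmetry and the Markov property give the following.

- **(F1)** Tokens on the same state have the same value of $\ell$. Also $\ell(c,x)=\mathbb E_c\,\ell(C_1,x)$.
- **(F2)** $\mu_h$ is nondecreasing in $h$.
- **(F3)** Suppose $x$ is not $h$-crowded in $c$. Then $\mu_h(c,x,y)\ge\mathbb E_c\,\mu_h(C_1,x,y)$. If moreover $c(x)=c(y)$, then $\mu_h(c,x,y)=1$.

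**Lemma 6.** For all $c,x,h$, we have $\sum_{y\ne x}\mu_h(c,x,y)\le2mh$.

*Proof.* Let $\tau$ be the first time at which $x$ is $h$-crowded, and let $\theta_y$ be the first time at which $x$ and $y$ share a state. Either may be infinite. Then $\mu_h(c,x,y)=\Pr_c(\theta_y<\tau)$.

On the event $\theta_y<\tau$, let $\tau_y$ be the first time at or after $\theta_y$ at which $y$ is $h$-crowded. Swapping $x$ and $y$ fixes $C_{\theta_y}$. By the strong Markov property, the pair $(\tau,\tau_y)$ is exchangeable conditionally on this event. Hence
$$\Pr\nolimits_c(\theta_y<\tau\le\tau_y)\ge\tfrac12\mu_h(c,x,y).$$

On a given run, let $Y=\{y:\theta_y<\tau\le\tau_y\}$. If $Y$ is nonempty, put $i=\max_{y\in Y}\theta_y$. Every $y\in Y$ satisfies $\theta_y\le i<\tau_y$, so it is not $h$-crowded at time $i$. Thus $|Y|\le mh$ on every run. Taking expectations proves the lemma. ∎

### 3.2. Patterns

A *pattern* is a tuple $\pi=(S;\gamma_1,\dots,\gamma_k)$ with $k\ge0$, where:

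- $S\subseteq Q$ is nonempty;
- $\gamma_r\in\mathbb N^Q$ and $1\le|\gamma_r|\le m$;
- $S$ and the supports of the $\gamma_r$ are pairwise disjoint.

Put $|\pi|=\sum_r|\gamma_r|\le m^2$ and $v_\pi=\omega S+\sum_r\gamma_r\in\{0,\dots,m,\omega\}^Q$. Each state is unused, lies in $S$, or carries an index $r$ and a multiplicity. So there are at most $P$ patterns.

To realise $\pi$ in a configuration, choose sets of tokens $G_1,\dots,G_k$ with counting vectors $\gamma_1,\dots,\gamma_k$. We call these sets *groups* and their members *individuals*. A *cross pair* is a pair $(x,y)\in G_r\times G_{r'}$ with $r<r'$.

A configuration $c\in Q^n$ *$(h,\varepsilon)$-realises* $\pi$ if the groups can be chosen so that:

1. every state of $S$ holds at least $h$ tokens;
2. $\ell(c,x)\le\varepsilon$ for every individual and every token on $S$;
3. $\mu_h(c,x,y)\le\varepsilon$ for every cross pair.

Other tokens may be anywhere. These conditions become weaker when $h$ decreases or $\varepsilon$ increases.

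For $0\le j\le P$, put $h_j=H^{2(P-j)+1}$ and $\varepsilon_j=K^{j-P-1}$. Let $X_j$ be the set of patterns $(h_j,\varepsilon_j)$-realised by some configuration. Then $X_0\subseteq\dots\subseteq X_P$.

The initial configuration has $n\ge h_0$ tokens on $s$, each with $\ell=\operatorname{loss}(n)\le\varepsilon_0$. So $X_0$ contains the pattern $(\{s\})$ with no groups. By the pigeonhole principle, there is $j<P$ with
$$X_j=X_{j+1}=:X.$$

Fix this $j$ and set
$$h=h_j,\qquad g=h/H,\qquad g'=g/H=h_{j+1},\qquad \varepsilon=\varepsilon_j,\qquad \delta=32m^4\varepsilon.$$
Note that $\kappa\delta=\varepsilon_{j+1}<1$, $g\ge H^2$ and $H\varepsilon\ge1$. Every pattern in $X$ has an $(h,\varepsilon)$-realisation, whereas a $(g',\kappa\delta)$-realisation already suffices for membership in $X$.

Let
$$D=\{u\in\mathbb N^Q: u\le v_\pi\text{ for some }\pi\in X\}.$$
This set contains vectors of every size. Let $\mathcal C$ consist of the pairs $(v,a)\in\{0,\dots,m,\omega\}^Q\times A$ such that $u\le v$ and $u\to_a u'$ imply $u'\in D$.

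### 3.3. Safety

**Lemma 7.** Suppose $c$ $(g,\delta)$-realises $\pi$ and no individual is $g$-crowded. Then $(v_\pi,\sigma(c))\in\mathcal C$.

*Proof.* Let $a=\sigma(c)$, $u\le v_\pi$ and $u\to_a u'$. Match the tokens of $u$ outside $S$ with individuals. We can then choose a destination $q_x\in\Delta_a(c(x))$ for each individual $x$ so that, outside $\Delta_a(S)$, the vector $u'$ is bounded by the counting vector of these destinations.

For each $q\in\Delta_a(S)$, choose a token $y_q$ on $S$ that can move to $q$. Since $g\ge m$, these tokens can be chosen distinct. Let $E$ be the event that, in $C_1$:

- each individual $x$ is on $q_x$, and each $y_q$ is on $q$;
- each $q\in\Delta_a(S)$ holds at least $g'$ tokens.

The first condition has probability at least $p^{2m^2}$. The number of tokens arriving on $q\in\Delta_a(S)$ dominates a binomial variable with parameters $g,p$, and $g'\le pg/2$. By Chebyshev's inequality, the second condition fails with probability at most $4m/(pg)\le p^{2m^2}/2$. Therefore $\Pr_c(E)\ge p^{2m^2}/2$.

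Let $\Phi(c')$ be the sum of $\ell(c',x)$ over the individuals and the tokens $y_q$, plus the sum of $\mu_g(c',x,y)$ over the cross pairs. There are at most $2m^4$ terms, so (F1) and (F3) give $\mathbb E_c\Phi(C_1)\le2m^4\delta$. Some outcome $c'$ in $E$ therefore satisfies
$$\Phi(c')\le\kappa\delta<1.$$

Let $S'$ consist of $\Delta_a(S)$ and the states of the individuals that are $g'$-crowded in $c'$. Remove from the groups all individuals on $S'$, and discard empty groups. The remaining individuals are not $g$-crowded, so by (F3) no remaining cross pair shares a state. We have thus obtained a pattern $\pi'$.

By (F1) and (F2), $c'$ $(g',\kappa\delta)$-realises $\pi'$. Hence $\pi'\in X$. Since $u'\le v_{\pi'}$, we get $u'\in D$. ∎

### 3.4. Progress

**Lemma 8.** Let $\pi\in X$ and $u\le v_\pi$.

- If $|\pi|=0$, there is a $\mathcal C$-path from $u$ to a vector supported on $t$.
- If $|\pi|>0$, there is a $\mathcal C$-path from $u$ to some $u'\le v_{\pi'}$, where $\pi'\in X$ and $|\pi'|<|\pi|$.

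*Proof.* Let $c$ $(h,\varepsilon)$-realise $\pi=(S;\gamma_1,\dots,\gamma_k)$, and put $\gamma=\sum_r\gamma_r$. Choose $h$ tokens on each state of $S$ and call them the *pool*. Run the chain from $c$.

**Step 1: choose a run.** A token $x$ is *risky* if it never reaches $t$, or if $\ell(C_i,x)>\delta$ for some $i$. A pair $(x,y)$ *clashes* if there is a time $i$ such that $\mu_g(C_i,x,y)>\delta$ and $x$ is not $g$-crowded before time $i$. In each case, the strong Markov property at the first such time gives
$$\Pr\nolimits_c(x\text{ is risky})\le\frac{2\ell(c,x)}\delta,\qquad \Pr\nolimits_c((x,y)\text{ clashes})\le\frac{\mu_g(c,x,y)}\delta.$$
So the probability that some individual is risky or some cross pair clashes is at most $(2m^2+m^4)\varepsilon/\delta\le1/16$.

A pool token $y$ is *spoilt* if it is risky or if $(x,y)$ clashes for some individual $x$. By Lemma 6, the expected number of spoilt tokens is at most
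$$\frac{2mh\varepsilon}{\delta}+\frac{m^2\cdot2mg}{\delta}=\frac h{16m^3}+\frac h{16mH\varepsilon}\le\frac h{16}.$$
By Markov's inequality, we can fix a run with no risky individual, no clashing cross pair, and fewer than $h/4$ spoilt tokens.

If $|\pi|=0$, let $L$ be a time at which all unspoilt pool tokens are on $t$. Otherwise let $L$ be the first time at which some individual is $g$-crowded. This time is finite, because all individuals and at least $3h/4\ge g$ pool tokens reach $t$.

Call a pool token *good* if it is unspoilt and $g$-crowded at time $L$. Since $mg\le h/4$, at least $h/2$ good tokens start on each state of $S$.

**Step 2: find patterns along the run.** Fix $i<L$. Among the states occupied by good tokens in $C_i$, let $S_i$ be those holding at least $g$ tokens in total, and let $F_i$ be the others. Since $h/2>mg$, the set $S_i$ is nonempty.

Keep the original groups at their current positions. If $F_i\ne\emptyset$, append a new group containing one good token from each state of $F_i$. No member of any group is $g$-crowded, so none lies on $S_i$. Every cross pair, including those involving the new group, has $\mu_g\le\delta<1$ in $C_i$. By (F3), no cross pair shares a state. Finally, all individuals and good tokens have $\ell\le\delta$.

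Thus $S_i$ and these groups form a pattern $\pi_i$ that is $(g,\delta)$-realised by $C_i$. By Lemma 7,
$$(v_{\pi_i},\sigma(C_i))\in\mathcal C.$$

**Step 3: scale down, then pump.** Consider the layered network formed by the trajectories of the good tokens up to time $L$. Give capacity $1$ to each vertex $(q,i)$ with $i<L$ and $q\in F_i$. Impose no other constraints.

From each state of $S$, take $gn_0\le h/2$ good trajectories, each with weight $1/g$. This is a feasible flow sending $n_0$ units from each source. By integrality, there are $n_0$ paths from each source such that every constrained vertex lies on at most one path in total.

Add the trajectories of the original individuals. At each time $i<L$, the resulting vector is at most $v_{\pi_i}$. We obtain a $\mathcal C$-path from $\gamma+n_0S$. The individuals end on their counting vector $\gamma'$ in $C_L$. The other tokens end in the set $S'$ of states occupied by good tokens in $C_L$.

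By Lemma 5, such a path exists with any number in place of $n_0$. Deleting tokens gives a $\mathcal C$-path from $u$ to some $u'\le\gamma'+\omega S'$.

**Step 4: identify the endpoint.** If $|\pi|=0$, then $S'=\{t\}$ and we are done.

Otherwise, add to $S'$ the states of the individuals that are $g$-crowded in $C_L$. Remove those individuals from the original groups and discard empty groups. As in Step 2, the result is a pattern $\pi'$ that is $(g,\delta)$-realised by $C_L$. Hence $\pi'\in X$, $|\pi'|<|\pi|$ and $u'\le v_{\pi'}$. ∎

### 3.5. Proof of Theorem 1

By Lemma 8 and induction on $|\pi|$, every vector in $D$ has a $\mathcal C$-path to the target. Since $(\{s\})\in X$, the set $D$ contains the initial vector of every population size.

For any population size, play uniformly among the actions all of whose successors lie in $D$. This gives a finite Markov chain inside $D$ in which the target is reachable from every state. The target is therefore reached almost surely, and the instance is positive. This proves the first assertion.

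For the second assertion, take a negative instance and $n\ge N$. Form $k=\lfloor n/N\rfloor\ge n/(2N)$ disjoint blocks of $N$ tokens. For a block configuration $c$, let $V(c)$ be the maximal probability of bringing the whole block to $t$. By the first assertion, initially $V\le1-1/N$.

No action increases the expected value of $V$, and the blocks move independently given the action. So the product of $1+V$ over the blocks is a supermartingale under every strategy. If $J$ blocks eventually arrive completely, Fatou's lemma gives $\mathbb E\,2^J\le(2-1/N)^k$.

The number $\Lambda$ of lost tokens is at least $k-J$. Hence
$$\mathbb E\,2^{-\Lambda}\le\Big(1-\frac1{2N}\Big)^k\le e^{-2\eta n}.$$
By Markov's inequality, $\Pr(\Lambda\le\eta n)\le2^{\eta n}e^{-2\eta n}\le e^{-\eta n}$. ∎

**Upper bound in Theorem 2.** Almost-sure reachability in a finite MDP depends only on the supports of the transitions. We may therefore make all distributions uniform, so that $p\ge1/m$. Theorem 1 then bounds the cut-off by $2^{2^{O(m\log m)}}$. ∎

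## 4. The matching lower bound

We force the controller to use a counter with $k$ digits in base $k+1$, implemented with $O(k)$ states. Each increment lets her halve the population once. The value of a digit is a number of tokens, so the construction must first force $k+1$ tokens into each digit.

### 4.1. Programs

We describe the instance by a program, meaning a finite control graph whose edges carry commands. The controller resolves all choices. There are two kinds of command:

- `x → y` moves all tokens on $x$ to $y$;
- `x → y | y'` moves each token on $x$ independently to $y$ or $y'$, with probability $1/2$ each.

Other tokens stay in place. The state $\bot$ is an absorbing sink. Only the final command moves tokens to $t$.

A program with at most $2^b$ locations can be enforced using $2b+1$ extra states. Encode the locations by $b$ bits, and add states $(i,0),(i,1)$ for $1\le i\le b$, together with a new source. An initial action sends each token on the new source at random to the old source or to one of the $b$ states encoding the initial location. It fixes all other states.

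Every edge of the control graph becomes an action, which performs its command on the old states. It moves each bit state agreeing with the edge's origin to the corresponding bit state of its destination, or to $t$ for the final command. It sends the other new states to $\bot$.

If the program can be won almost surely with $n$ tokens, then $n$ is controllable in this MDP. Conversely, with $n+b$ tokens, the initial action may place exactly one token on each of the $b$ initial bit states. Any departure from the program then loses a token. So if $n+b$ is controllable, the program can be won with $n$ tokens.

### 4.2. The construction

Let $k\ge2$ be a power of two, and put $R=(k+1)^k-1$. The states are the source $e$, the states $t,\bot,z,l,l',y,y'$, the states $r_i,d_i$ for $1\le i\le k+1$, and the states $u_j,v_j$ for $1\le j\le k$. Write $|x|$ for the number of tokens on $x$. The instruction `abort` ends all pending calls of `Task`.

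```
Halve(x,w):  x → l | l'
             either { l → w; l' → x } or { l' → w; l → x }

Test(x):     do Halve(x,y) exactly log2(k) times;  x → ⊥;  y → x

Task(0):     for i = 1..k+1:  r_i → r_i | z
             either { z → ⊥ } or { abort }

Task(i), 1 ≤ i ≤ k+1:
             repeat one or more times:
                 repeat one or more times: { r_i → e;  e → e | r_i }
                 Task(i-1)
                 r_i → d_i
             e → ⊥;  d_i → e

Level(j), 1 ≤ j ≤ k:
             loop:
                 Task(k+1);  return if it was not aborted
                 z → u_j;  r_i → e and d_i → e for all i
                 Level(j+1)
                 u_j → e

Level(k+1):  loop:
                 either { e → ⊥; break }
                 or { choose j ≤ k;  Test(v_j);  u_j → u_j | z
                      either { u_j → v_j; Test(v_j); z → v_j; break }  (challenge)
                      or { z → v_j; v_i → u_i for all i<j; Halve(e,y') } }
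             y' → e;  v_i → u_i for all i

Main:        Level(1);  e → t
```

The pending calls of `Level` and `Task` are determined by their current indices. Hence there are $k^{O(1)}$ locations, and the resulting MDP has $4k+O(\log k)$ states.

We use two observations. First, a call of `Test`, `Task` or `Level` that returns normally without losing a token restores the configuration in which it started. This follows by induction from the code.

Second, in `Halve(x,w)` the controller can always leave at most $\lfloor|x|/2\rfloor$ tokens on $x$. If the split is as even as possible, she must leave at least that many. So she can surely pass `Test(x)` when $|x|<k$, whereas even splits make her lose a token when $|x|\ge k$.

During `Level(k+1)`, define the counter value
$$V=\sum_{j=1}^k|v_j|(k+1)^{j-1}.$$
It is initially $0$.

### 4.3. Every $n<2^R$ is controllable

In `Task(i)`, the controller repeats the inner loop until $r_i$ holds exactly one token, or none if no token is available. She repeats the outer loop until $e$ is empty. She aborts exactly when $z$ is nonempty.

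Each $u_j$ therefore receives at most $k+1$ tokens. Also, `Task(k+1)` terminates almost surely, and its number of calls of `Task(0)` is bounded in terms of $n$ and $k$. So it avoids aborting with probability bounded away from zero.

In `Level(k+1)`, she leaves the loop when $e$ is empty. Otherwise she chooses the least $j$ with $|v_j|<k$. If at least two tokens move to $z$, she challenges. This succeeds because at most $k-1$ tokens are tested. If at most one token moves to $z$, she continues and halves $e$.

After each round without a challenge, all $|v_i|$ are at most $k$. Moreover, $V$ has increased by at most one, because the digits that were reset all had value $k$. A suitable $j$ exists whenever $V<R$. Unless she challenges earlier, she can therefore play $R$ rounds, which suffice to empty $e$.

Thus `Level(k+1)` returns without loss. By downward induction, every `Level(j)` returns almost surely without loss, and she wins.

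### 4.4. The instance is negative

**Claim.** Suppose `Task(i)` starts with $\nu$ tokens on $e$ and returns normally without loss. Then at one of its calls of `Task(0)`, the states $r_1,\dots,r_i$ together hold at least $\min(\nu,i)$ tokens.

This is immediate if $i=0$ or $\nu=0$. Otherwise, since $e$ must be emptied, there is a first iteration that calls `Task(i-1)` with some number $\nu'\ge1$ of tokens on $r_i$. At that point $|e|=\nu-\nu'$. Induction gives a call with at least $\nu'+\min(\nu-\nu',i-1)\ge\min(\nu,i)$ tokens. This proves the claim.

Suppose a strategy wins the program almost surely with $k(k+1)+2^R$ tokens. Call a finite play *possible* if it has positive probability under this strategy. No possible play loses a token, and every possible play extends to a possible winning play.

Suppose a possible play enters `Level(j)`, where $j\le k$, with exactly $k+1$ tokens on each of $u_1,\dots,u_{j-1}$ and all other tokens on $e$. This holds for $j=1$. Extend the play until this call returns. Its last call of `Task(k+1)` starts with at least $k+1$ tokens on $e$ and returns normally.

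Cut the play at the call of `Task(0)` given by the claim, and let exactly $k+1$ tokens move to $z$. This play is also possible, and the strategy must now abort. It enters `Level(j+1)` with exactly $k+1$ tokens on each of $u_1,\dots,u_j$.

By induction, a possible play enters `Level(k+1)` with $k+1$ tokens on every $u_j$ and $2^R$ tokens on $e$. From now on, let all halving splits be as even as possible, and let exactly one token move to $z$ in each round.

The first test of a round forces $|v_j|<k$. So $u_j$ is indeed nonempty, and every digit stays at most $k$. A challenge would test exactly $k$ tokens and fail. Each completed round increases $V$ by at least one, and $V\le R$. Hence at most $R$ rounds can be completed, and $e$ is nonempty after each of them. The controller can neither leave the loop safely nor continue forever, a contradiction.

The cut-off is therefore finite and at least $2^{(k+1)^k-1}$. For a given large $m$, choose $k=\Theta(m)$ and pad with unreachable states. This gives $2^{2^{\Omega(m\log m)}}$ and completes the proof of Theorem 2. ∎

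## 5. Parity objectives

*Proof of Theorem 3.* Let $\Omega$ be the priority function of $\mathcal M$. We build a reachability instance $\mathcal M'$ with $O(m^2)$ states. It has a fresh target $t$, a sink $\bot$, and states $(q,e,\phi)$. Here $e$ is an even priority and $\phi$ is one of *free*, *waiting* and *seen*. The source is $(s,0,\text{free})$. The actions are as follows.

- `guess` redraws $e$ uniformly for each free token.
- `commit` turns free tokens into waiting tokens.
- An action $a\in A$ moves $q$ to $q'$ as in $\mathcal M$. A token that is not free goes to $\bot$ if $\Omega(q')>e$, and becomes seen if $\Omega(q')=e$.
- `exit` sends each seen token to $t$ with probability $1/2$, and otherwise makes it waiting. It sends free and waiting tokens to $\bot$.

**First, $\operatorname{loss}_{\mathcal M'}(n)\le\operatorname{loss}_{\mathcal M}(n)$.** The payoff in $\mathcal M$ depends only on the set of labelled configurations visited infinitely often, so there is an optimal finite-memory strategy. Follow it until the induced finite chain enters a bottom strongly connected component. From then on, the largest recurring priority of each token is almost surely determined and is never exceeded.

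Repeat `guess` until every winning token carries this priority, and then play `commit`. Resume the strategy, simulating tokens that have left to $t$ or $\bot$. Play `exit` whenever all remaining winning tokens are seen. Every winning token reaches $t$ almost surely.

**Second, if $n$ is controllable in $\mathcal M'$, it is controllable in $\mathcal M$.** Take a memoryless deterministic winning strategy for $\mathcal M'$. Modify its chain so that `exit` always makes seen tokens waiting.

Every configuration reachable in the modified chain is reachable in the original chain. So it has no token on $\bot$, and it has a path to a configuration where `exit` is played. Since the modified chain is finite, `exit` is almost surely played infinitely often. Every token thus sees its committed priority infinitely often, and nothing larger after committing. A controller for $\mathcal M$ can simulate the extra components and follow this strategy.

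Consequently, $\mathcal M$ is positive exactly when $\mathcal M'$ is. Membership in EXPTIME follows from [4], and hardness from the special case of reachability. The loss bound follows by applying Theorem 1 to $\mathcal M'$. ∎

## 6. Fast control is undecidable

Fix an automaton $\mathcal B$ as in Fact B, with initial state $\iota$ and accepting set $F$. Constants in this section may depend on $\mathcal B$. Unspecified transitions are self-loops.

### 6.1. The basic instance

**Lemma 9.** One can compute a positive instance $\mathcal M$ with the following properties. In the Yes case, $T(n)=O(\log^3n)$. In the No case, every fixed action word takes a single token from $s$ to $t$ with probability at most $1/2$.

*Proof.* The states are $s,t,\bot$, the *running* states $(\pm,q)$ for each state $q$ of $\mathcal B$, and the *paused* states $(\pm,*)$. The actions are as follows.

- `start` sends every token outside $\{t,\bot\}$ to $(+,\iota)$ or $(-,\iota)$, with probability $1/2$ each.
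- A letter of $\mathcal B$ acts on the second component of running states.
- `test` sends $(+,q)$ to $(+,\iota)$ if $q\notin F$, and $(-,q)$ to $(-,\iota)$ if $q\in F$. It pauses all other running tokens, keeping their signs.
- `drop` sends running tokens to $s$, and sends $(\pm,*)$ to $(\pm,\iota)$.
- `cash` sends all $+$ tokens to $t$ and all $-$ tokens to $\bot$.

The instance is positive: repeat `start` until no token has sign $-$, and then play `cash`.

**No case.** Fix an action word. We claim that the probability mass with sign $+$ never exceeds the mass with sign $-$. The two masses are equal initially and after `start` or `cash`. Otherwise they change only at `drop`.

After `start` or `drop`, all signed mass is on $(\pm,\iota)$. Let $x_1,\dots,x_j\le1/2$ be the acceptance probabilities of the words tested since then. The next `drop` removes a fraction $\prod_i(1-x_i)$ of the $+$ mass and a fraction $\prod_i x_i$ of the $-$ mass. The first fraction is at least the second, which proves the claim. It follows that the mass on $t$ never exceeds the mass on $\bot$, so it is at most $1/2$.

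**Yes case.** Let $w$ be accepted with probability $x\ge3/4$. For $n\ge2$, put
$$j=\lceil\log_3\ln(2n)\rceil,\qquad \alpha=(1-x)^j,\qquad \beta=x^j,\qquad R=\lceil\ln(2n)/\beta\rceil.$$
A *cycle* plays
$$\texttt{start}\,\big((w\,\texttt{test})^j\,\texttt{drop}\big)^R,$$
followed by `cash` if no $-$ token remains. Since $j/\beta\le3^j=O(\log n)$, a cycle has length $O(\log^2n)$.

We have $\alpha\le1/4$ and $\alpha\le\beta/\ln(2n)$, so $\alpha R\le2$. A given token outside $t$ receives sign $+$ and is never dropped with probability
$$\tfrac12(1-\alpha)^R\ge\tfrac12\,4^{-\alpha R}\ge\tfrac1{32}.$$
Independently, no other token survives with sign $-$ with probability at least $1-n(1-\beta)^R\ge1/2$.

Thus each remaining token reaches $t$ with probability at least $1/64$ in each cycle, whatever the past. The expected number of cycles is $O(\log n)$. ∎

Now consider a run of a nonempty population in $\mathcal M$, starting on $s$, with actions $a_1,\dots,a_L$. Let $Y_i$ be its empirical distribution at time $i$, and let $\rho_a$ be the transition matrix of $a$. The *noise* of step $i$ is
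$$\xi_i=\|Y_i-Y_{i-1}\rho_{a_i}\|_1.$$
Stochastic matrices do not increase the $\ell_1$ norm. In the No case, every run that ends with all tokens on $t$ therefore satisfies
$$\sum_{i=1}^L\xi_i\ \ge\ \|Y_L-Y_0\rho_{a_1}\cdots\rho_{a_L}\|_1\ \ge\ 1.\tag{1}$$
This holds run by run, however the actions were chosen.

### 6.2. Proof of Theorem 4(b)

With $n$ tokens, given the past and the action, the variances of the coordinates of $Y_i$ sum to at most $1/n$. By Cauchy–Schwarz, the conditional expectation of $\xi_i$ is at most $\sqrt{m/n}$. Taking expectations in (1), with $L$ the completion time, gives $T(n)\ge\sqrt{n/m}$ in the No case.

To amplify this gap, let $\mathcal M_1,\mathcal M_2$ be positive instances with disjoint action sets. Define $\mathcal M_1\circ\mathcal M_2$ on $Q_1\times Q_2$, with source $(s_1,s_2)$ and a fresh target and sink.

- Actions of $\mathcal M_2$ act on the second component.
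- An action of $\mathcal M_1$ moves the first component of $(q,t_2)$ and resets the second to $s_2$. It sends all other pairs to the sink.
- A final action sends the pairs with first component $t_1$ to the target, and all other pairs to the sink.

Composing optimal strategies shows that this instance is positive, with $T(n)\le T_1(n)(T_2(n)+1)+1$.

Conversely, a strategy with finite expected time never risks the sink. It induces a strategy for $\mathcal M_1$, so it uses at least $T_1(n)$ actions of $\mathcal M_1$ in expectation until all first components equal $t_1$. Each of these actions must be preceded by a fresh complete run of $\mathcal M_2$. Whether such a run is needed is known when it begins, and its conditional expected length is at least $T_2(n)$. Hence $T(n)\ge T_1(n)T_2(n)$.

Composing $2d$ copies of $\mathcal M$ gives time $O(\log^{6d}n)$ in the Yes case and $\Omega(n^d)$ in the No case. Fact B completes the proof. ∎

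### 6.3. Proof of Theorem 4(a)

We use three levels of checkpoints, so that simulating $b^3$ steps of $\mathcal M$ takes time exponential in $b$.

The instance $\mathcal M^\dagger$ has a source $s^\dagger$, a target $t^\dagger$ and a sink $\bot^\dagger$. It also has *leader* states $\lambda,f_0,f_1,f_2$ and *worker* states $(q_0,q_1,q_2)\in Q^3$. The register $q_0$ is the current state of a simulation of $\mathcal M$, and $q_1,q_2$ are checkpoints. A *fresh* worker is in $(s,s,s)$. By convention, $q_3=s$.

A token on $f_i$ returns to $\lambda$ under $\texttt{undo}_i$ and goes to $\bot^\dagger$ under every other action. On the remaining non-absorbing states, the actions are as follows.

- `elect` sends each token to $\lambda$ or makes it a fresh worker, with probability $1/2$ each.
- `thin` does the same to the tokens on $\lambda$, and makes every worker fresh.
- A *level-0 move* is an action of $\mathcal M$, applied to $q_0$.
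- For $i=1,2$, the *level-$i$ move* $\texttt{save}_i$ overwrites $q_1,\dots,q_i$ with $q_0$.
- For $i=0,1,2$, every level-$i$ move also sends each token on $\lambda$ to $f_i$ with probability $1/2$.
- For $i=0,1,2$, $\texttt{undo}_i$ overwrites $q_0,\dots,q_i$ with $q_{i+1}$.
- `finish` sends $\lambda$ to $t^\dagger$, workers with $q_0=t$ to $s^\dagger$, and all other workers to $\bot^\dagger$.

The instance is positive: repeat `elect` until there is no worker, and then play `finish`.

**Yes case.** Choose $b=O(\log n)$ with $b^3\ge2\max_{k\le n}T_{\mathcal M}(k)$. For any population of at most $n$ workers, an optimal memoryless strategy for $\mathcal M$ finishes within $b^3$ steps with probability at least $1/2$.

Suppose $k\ge1$ tokens are outside $t^\dagger$. Play `elect`, and then play `thin` $\lceil\log_2k\rceil$ times. Each token is now independently a leader with a probability $\zeta$ satisfying $1/4<k\zeta\le1/2$. There is exactly one leader with probability $k\zeta(1-\zeta)^{k-1}\ge1/8$. Repeat until this happens.

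Then execute a 2-block, where blocks are defined recursively.

- A 0-block consists of $b$ steps of the workers' strategy.
- For $i=1,2$, an $i$-block consists of $b$ repetitions of an $(i-1)$-block followed by $\texttt{save}_i$.

Whenever the leader enters $f_i$, play $\texttt{undo}_i$ and restart the current $i$-block. This restores the workers to their states at the beginning of that block.

Each attempt at an $i$-block succeeds with probability $2^{-b}$. A 2-block therefore takes expected time $O((b2^b)^3)=n^{O(1)}$. The leader's coins are independent of the workers' moves, so the $b^3$ retained steps have the law of an ordinary run of the strategy.

With probability at least $1/2$, all workers end with $q_0=t$, and `finish` safely delivers the leader. Otherwise start again with `elect`. Delivering all $n$ tokens in this way takes polynomial expected time.

**No case.** Let $n$ be large, and put $b=\lfloor n^{1/13}\rfloor$ and $\theta=\lfloor2^b/12\rfloor$. Take any strategy with finite expected time. It never risks $\bot^\dagger$. Observe its first $\theta$ steps, stopping earlier if a token reaches $t^\dagger$. Consider three bad events.

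1. Some `elect` produces fewer than $n/4$ workers. By Hoeffding's inequality, this has probability at most $\theta e^{-n/8}$.
2. Some level-0 move with at least $n/4$ workers has noise greater than $mn^{-1/4}$ in the register $q_0$. By Hoeffding's inequality in each coordinate, this has probability at most $2m\theta e^{-\sqrt n/2}$.
3. For some $i$, among the level-$i$ moves made while $\lambda$ is occupied, $b$ consecutive ones send no token to $f_i$. This has probability at most $3\theta2^{-b}\le1/4$.

For large $n$, with probability at least $1/2$ none of these events occurs. Suppose none occurs and yet a token reaches $t^\dagger$.

A leader has then been present ever since the last `elect`, so there was no other `finish` in between. Consider the period from the last `elect` or `thin` to the successful `finish`. Throughout it there is a leader, and there is a fixed set of at least $n/4$ workers, all initially fresh.

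Let $r_i$ count the level-$i$ moves since the last $\texttt{undo}_i$ in this period, or since its start if there is none. A visit to $f_i$ forces $\texttt{undo}_i$ immediately. Since event 3 does not occur, $r_i\le b$ at all times.

The contents of the workers' register $q_i$ are the outcome of a run of $\mathcal M$ from $s$, formed by a subsequence of the level-0 moves played. Let $L_i$ be the length of this run. A level-0 move increments $L_0$. Saves and undos copy the numbers $L_i$ exactly as they copy the registers, with $L_3=0$. Induction over the actions gives
$$0\le L_0-L_1\le r_0,\qquad 0\le L_1-L_2\le b\,r_1,\qquad L_2\le2b^2r_2.$$
Indeed, $\texttt{save}_1$ increases $L_1-L_2$ by at most $b$, and $\texttt{save}_2$ increases $L_2$ by at most $b+b^2$. Also, $\texttt{undo}_i$ makes $L_0,\dots,L_i$ equal to $L_{i+1}$.

Thus $L_0\le4b^3$. At the successful `finish`, all workers have $q_0=t$. But since event 2 does not occur, the total noise of the corresponding run is at most
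$$4b^3mn^{-1/4}\le4mn^{-1/52}<1,$$
which contradicts (1).

So with probability at least $1/2$, no token arrives within $\theta$ steps. Hence $T(n)\ge\theta/2\ge2^{n^{1/14}}$ for all large $n$. Fact B completes the proof. ∎
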